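\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1}: }
\newcommand{\E}{\mathcal{E}}

\title{On graphs which have the chromatic polynomial of a wheel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W_n$ be the wheel of order $n$. In 1984 Xu and Li proved that $W_n$ is determined by its chromatic polynomial when $n$ is odd. For even $n\ge 16$ the question has remained open. We settle it by showing that $W_n$ is chromatically unique if and only if $n\notin\{6,8\}$. More generally, the graph obtained from $W_n$ by keeping only $k\ge 3$ consecutive spokes is chromatically unique if and only if $(n,k)\notin\{(6,5),(7,5),(8,7)\}$. We also prove that for $n\notin\{6,8\}$, no other $3$-edge-connected multigraph has the flow polynomial of $W_n$. The main tool is a new inequality: apart from the wheels and seven small graphs, every $3$-connected graph has fewer triangles than its beta invariant.
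\end{abstract}

{\bf Mathematics Subject Classifications}: 05C31, 05C15, 05C21

\section{Introduction}

All graphs here are finite and simple. We say \emph{multigraph} when loops and parallel edges are allowed. We write $P(G,\lambda)$ and $F(G,\lambda)$ for the chromatic and flow polynomials of $G$, and $G\vee G'$ for the join of $G$ and $G'$. The path and the cycle of order $n$ are $P_n$ and $C_n$. A graph $G$ is \emph{chromatically unique}, or \emph{$\chi$-unique}, if every graph with the same chromatic polynomial is isomorphic to $G$.

For $n\ge 4$, the \emph{wheel} $W_n$ is $K_1\vee C_{n-1}$. The added vertex is its \emph{hub}, the cycle is its \emph{rim}, and the edges at the hub are its \emph{spokes}. Putting $x=\lambda-2$, as we do throughout, we have
\begin{equation}\label{eq-wheel}
P(W_n,\lambda)=\lambda\bigl(x^{n-1}+(-1)^{n-1}x\bigr).
\end{equation}
For $3\le k\le n-1$, the \emph{broken wheel} $W(n,k)$ is obtained from $W_n$ by keeping $k$ consecutive spokes and deleting the others. Thus $W(n,n-1)=W_n$.

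Chao and Whitehead~\cite{CW} found that $W_6$ is not $\chi$-unique. Xu and Li~\cite{XL} showed that $W_8$ is not either, and that $W_n$ is $\chi$-unique for all odd $n$. Wheels of odd order are uniquely $3$-colourable, while wheels of even order are $4$-chromatic and have proved much harder. According to Lee and Wu~\cite{LW}, uniqueness has been established for $n=10$ (see~\cite{LiW}), $12$ and $14$, and the problem has been open since 1984 for every even $n\ge 16$. For broken wheels, uniqueness is known for some small fixed values of $k$ and for one or two missing spokes (see~\cite{CW,Chia,DL,DKT,KT}), but to our knowledge not in general.

\begin{prob}\label{prob1}
Which wheels, and more generally which broken wheels, are $\chi$-unique?
\end{prob}

The strongest general result that we know on wheels of even order is the following.

\begin{theo}[\cite{LW}]\label{th-LW}
A $3$-connected graph which has the chromatic polynomial or the flow polynomial of $W_n$ is isomorphic to $W_n$.
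\end{theo}

This does not answer Problem~\ref{prob1}, because the chromatic polynomial does not detect $3$-connectedness. Indeed, the graphs which share the polynomial of $W_6$ or $W_8$ have $2$-vertex-cuts. Our main result solves Problem~\ref{prob1} completely, together with its analogue for flow polynomials of wheels.

\begin{theo}\label{th-main}
Let $n\ge4$.
\begin{enumerate}
\item For $3\le k\le n-1$, the graph $W(n,k)$ is $\chi$-unique if and only if $(n,k)\notin\{(6,5),(7,5),(8,7)\}$.
\item If $n\notin\{6,8\}$, then every $3$-edge-connected multigraph with the flow polynomial of $W_n$ is isomorphic to $W_n$. For $n\in\{6,8\}$ this is false.
\end{enumerate}
\end{theo}

Edge-connectivity must be assumed in (ii), as subdividing an edge does not change the flow polynomial.

Our approach is adapted from Dong's study~\cite{Dong} of flow polynomials with only real roots, which builds on work of Kung and Royle~\cite{KR}. There the number of $3$-edge-cuts is read from the three leading coefficients. The graph is then reduced across small cuts until its structure bounds this number from above, and that bound is played against a lower bound forced by the roots. We do the same with triangles. In~\cite{Dong} the roots enter through Newton's inequality, which requires them to be real. Most roots of (\ref{eq-wheel}) are not real, so we need a substitute.

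Let $t(G)$ be the number of triangles of $G$. For a connected graph $G$ of order $n\ge2$, Crapo's \emph{beta invariant}~\cite{Crapo} is $\beta(G)=(-1)^nP'(G,1)$. If $G$ is $2$-connected and $z$ runs over the roots of $P(G,\lambda)$, with multiplicity, then
\begin{equation}\label{eq-roots}
t(G)=\sum_z\binom z2 ,\qquad \beta(G)=\prod_{z\ne0,1}(z-1).
\end{equation}
Our substitute compares this sum with this product. The invariant $\beta$ was first applied to the wheel problem by Lee and Wu~\cite{LW}, who compared it with the number of edges. The same product of roots is used by Zhang and Dong~\cite{ZD} in their solution of the problem posed in~\cite{Dong}.

For $J\in\{K_4,K_5,W_5,W_6\}$, let $J^+$ be obtained from $J$ by adding a new vertex adjacent to the three vertices of a triangle. Let $T_1=K_2\vee P_4$ and $T_2=K_3\vee\overline{K_3}$. Let $\E$ be the set of the following seven graphs.
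\begin{equation}\label{eq-E}
\begin{array}{c|ccccccc}
H & K_4^+ & K_5 & W_5^+ & K_5^+ & T_1 & T_2 & W_6^+\\ \hline
|V(H)| & 5&5&6&6&6&6&7\\
\beta(H) & 4&6&6&12&8&8&8\\
t(H) & 7&10&7&13&10&10&8
\end{array}
\end{equation}

\begin{theo}\label{th-ineq}
If $H$ is a $3$-connected graph, then $t(H)<\beta(H)$ unless $H$ is a wheel or $H\in\E$.
\end{theo}

Theorem~\ref{th-ineq} is proved in Section~\ref{sec3}. Theorem~\ref{th-main}~(i) follows from Lemma~\ref{le-mates} and Theorem~\ref{th-chrom}, and Theorem~\ref{th-main}~(ii) is Theorem~\ref{th-flow}. The proofs use neither a computer nor any earlier uniqueness result. For wheels, the outcome can be summarized as follows.

\begin{cor}
For $n\ge 4$, the following are equivalent:
\begin{enumerate}
\item $W_n$ is $\chi$-unique;
\item $W_n$ is the only $3$-edge-connected multigraph with its flow polynomial;
\item $n\notin\{6,8\}$.
\end{enumerate}
\end{cor}

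\section{Basic results on chromatic polynomials}\label{sec2}

In Sections~\ref{sec2}--\ref{sec4}, $G+uv$ is $G$ with the edge $uv$ added if it is absent, and $G/uv$ is obtained by identifying $u$ and $v$ and discarding loops and repeated edges. For a connected graph $G$, let $r(G)=|E(G)|-|V(G)|+1$. The first lemma is classical (see~\cite{DKT}).

\begin{lem}\label{le-coef}
If $G$ has order $n$ and size $m$, then
\[
P(G,\lambda)=\lambda^n-m\lambda^{n-1}+\Bigl(\binom m2-t(G)\Bigr)\lambda^{n-2}-\cdots,
\]
and the multiplicity of the root $0$ is the number of components of $G$.
\end{lem}

\begin{lem}\label{le-beta}
Let $G$ be a connected graph of order at least $3$.
\begin{enumerate}
\item $\beta(G)\ge0$, and $\beta(G)\ge1$ if and only if $G$ is $2$-connected.
\item If $G$ is $2$-connected, then $\beta(G)=\beta(G-e)+\beta(G/e)$ for every edge $e$.
\item Suppose that $G$ is $2$-connected and that a subgraph $G'$ of $G$ is a subdivision of a $2$-connected graph $H$. Then $\beta(H)=\beta(G')\le\beta(G)$. Also $r(H)\le r(G)$, with equality only if $G=G'$.
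\item If $G$ is the union of two graphs $G_1$ and $G_2$ whose intersection is a triangle, then $\beta(G)=\beta(G_1)\beta(G_2)$.
\end{enumerate}
\end{lem}

Parts (i) and (ii) are due to Crapo~\cite{Crapo}. Part (iii) follows from them by building $G$ from $G'$ one ear at a time. Part (iv) follows from $P(G,\lambda)=P(G_1,\lambda)P(G_2,\lambda)/P(K_3,\lambda)$.

By (\ref{eq-wheel}), $\beta(W_n)=n-2$. Also $t(W_n)=n-1$ for $n\ge5$, while $t(W_4)=4$. The values in (\ref{eq-E}) follow from $\beta(K_n)=(n-2)!$ and Lemma~\ref{le-beta}~(iv).

A \emph{$2$-separation} of a graph $G$ is a pair $(V_1,V_2)$ with $V_1\cup V_2=V(G)$ and $|V_1\cap V_2|=2$, such that $V_1\setminus V_2$ and $V_2\setminus V_1$ are non-empty and no edge joins them.

\begin{lem}\label{le-sep}
Let $(V_1,V_2)$ be a $2$-separation of a $2$-connected graph $G$, with $V_1\cap V_2=\{u,v\}$, and let $G_i=G[V_i]$. Then
\begin{enumerate}
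\item $\beta(G)=\beta(G_1+uv)\,\beta(G_2+uv)$;
\item if neither $G_1$ nor $G_2$ is bipartite, then $(\lambda-2)^2$ divides $P(G,\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
Sorting colourings by whether $u$ and $v$ receive the same colour gives
\[
P(G,\lambda)=\frac{P(G_1+uv,\lambda)P(G_2+uv,\lambda)}{\lambda(\lambda-1)}
+\frac{P(G_1/uv,\lambda)P(G_2/uv,\lambda)}{\lambda},
\]
where the second term is omitted if $uv\in E(G)$. Each polynomial in the numerators vanishes at $1$, so differentiating at $1$ gives (i). Under the hypothesis of (ii), each of them also vanishes at $2$.
\end{proof}

Let $u,v$ be non-adjacent vertices of a graph $J$, and let $G$ be obtained by joining them with a new path of length $\ell\ge1$. Sorting colourings in the same way gives
\begin{equation}\label{eq-path}
P(G,\lambda)=a_\ell(\lambda)P(J+uv,\lambda)+b_\ell(\lambda)P(J/uv,\lambda),
\end{equation}
where
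\[
a_\ell(\lambda)=\frac{(\lambda-1)^\ell-(-1)^\ell}{\lambda},\qquad
b_\ell(\lambda)=\frac{(\lambda-1)^\ell+(-1)^\ell(\lambda-1)}{\lambda}.
\]
Put $W_3=K_3$, for which (\ref{eq-wheel}) still holds. Taking $J=K_1\vee P_k$ in (\ref{eq-path}), we get
\begin{equation}\label{eq-broken}
P(W(n,k),\lambda)=a_{n-k}(\lambda)P(W_{k+1},\lambda)+b_{n-k}(\lambda)P(W_k,\lambda).
\end{equation}

\begin{lem}\label{le-inv}
Suppose that $n\ge5$, $3\le k\le n-1$ and $P(G,\lambda)=P(W(n,k),\lambda)$. Then
\begin{enumerate}
\item $G$ is $2$-connected and has order $n$, with $r(G)=k$ and $\beta(G)=k-1$;
\item if $k=n-1$, then $t(G)=k$ and $G$ is $4$-colourable;
\item if $k\le n-2$, then $t(G)=k-1$ and $G$ is $3$-colourable;
\item $2$ is a simple root of $P(G,\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
The graph $W(n,k)$ is $W_{k+1}$ with one rim edge replaced by a path of length $n-k$, so it has properties (i)--(iii). They pass to $G$ by Lemmas~\ref{le-coef} and~\ref{le-beta}~(i). By (\ref{eq-wheel}), $2$ is a simple root of both $P(W_{k+1},\lambda)$ and $P(W_k,\lambda)$. As $\{a_\ell(2),b_\ell(2)\}=\{0,1\}$, part (iv) follows from (\ref{eq-broken}).
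\end{proof}

We also need two standard structural facts (see~\cite{BM}).

\begin{theo}\label{th-classic}
\begin{enumerate}
\item {\rm(Tutte)} Every $3$-connected graph $H\ne K_4$ has an edge $e$ such that $H/e$ is $3$-connected.
\item {\rm(Dirac)} A graph of order at least $2$ in which at most one vertex has degree less than $3$ contains a subdivision of $K_4$.
\end{enumerate}
\end{theo}

If $H$ is $3$-connected, then $H-e$ is $2$-connected, and so $\beta(H)\ge\beta(H/e)+1$. Induction from $\beta(K_4)=2$ now gives the following known bound. Arguments of this kind go back to Oxley~\cite{Oxley}; see also~\cite{BMMT}.

\begin{cor}\label{cor-low}
Every $3$-connected graph $H$ satisfies $\beta(H)\ge|V(H)|-2$.
\end{cor}

\section{$3$-connected graphs with many triangles}\label{sec3}

Write $f(H)=\beta(H)-t(H)$. Then $f(W_n)=-1$ for $n\ge5$. Among the graphs in $\E$ of order at least $6$, we have
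\[
f(W_6^+)=0,\qquad f(W_5^+)=f(K_5^+)=-1,\qquad f(T_1)=f(T_2)=-2.
\]

\begin{lem}\label{le-small}
Theorem~\ref{th-ineq} holds for graphs of order at most $6$.
\end{lem}

\begin{proof}
The $3$-connected graphs of order at most $5$ are $W_4$, $W_5$, $K_4^+$ and $K_5$. A graph $H$ of order $6$ is $3$-connected if and only if its complement $\overline H$ has maximum degree at most $2$ and contains no $C_4$. This leaves $17$ graphs. Let $N_j$ be the number of partitions of $V(H)$ into $j$ cliques of $\overline H$. Then $P(H,\lambda)=\sum_jN_j\lambda(\lambda-1)\cdots(\lambda-j+1)$, so
\[
\beta(H)=24-6N_5+2N_4-N_3+N_2 .
\]
The values are listed below, with the isolated vertices of $\overline H$ omitted.
\[
\begin{array}{l|l|r|r||l|l|r|r}
\overline H & N_5,N_4,N_3,N_2&\beta&t&\overline H & N_5,N_4,N_3,N_2&\beta&t\\ \hline
\emptyset &0,0,0,0&24&20& P_5&4,3,0,0&6&7\\
P_2&1,0,0,0&18&16& P_6&5,6,1,0&5&4\\
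2P_2&2,1,0,0&14&12& C_3&3,1,0,0&8&10\\
3P_2&3,3,1,0&11&8& C_3\cup P_2&4,4,1,0&7&6\\
P_3&2,0,0,0&12&13& C_3\cup P_3&5,7,2,0&6&3\\
P_3\cup P_2&3,2,0,0&10&9& 2C_3&6,11,6,1&5&0\\
2P_3&4,4,0,0&8&6& C_5&5,5,0,0&4&5\\
P_4&3,1,0,0&8&10& C_6&6,9,2,0&4&2\\
P_4\cup P_2&4,4,1,0&7&6&&&&
\end{array}
\]
Thus $t\ge\beta$ only for the entries $P_3$, $P_4$, $P_5$, $C_3$ and $C_5$. In these cases $H$ is $K_5^+$, $T_1$, $W_5^+$, $T_2$ and $W_6$ respectively.
\end{proof}

Call a vertex a \emph{tip} if it has degree $3$ and its neighbours form a triangle. Call it \emph{dominating} if it is adjacent to all other vertices.

\begin{proof}[Proof of Theorem~\ref{th-ineq}]
Let $H$ be a counterexample with as few edges as possible, and let $h=|V(H)|$. Then $f(H)\le0$, and $h\ge7$ by Lemma~\ref{le-small}. By minimality, (\ref{eq-E}) and Corollary~\ref{cor-low}, every $3$-connected graph $J$ with fewer edges than $H$ has two properties:
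\begin{itemize}
\item[(a)] if $|V(J)|\ge7$, then $f(J)\ge-1$, and $f(J)\ge1$ unless $J$ is a wheel or $W_6^+$;
\item[(b)] if $|V(J)|\ge6$, then $\beta(J)+f(J)\ge4$, except that $\beta(W_6)+f(W_6)=3$.
\end{itemize}

\claim{1} $H$ has no tip.

Suppose that $y$ is a tip. Any path through $y$ can be shortened to avoid it, so $J=H-y$ is $3$-connected. We have $\beta(H)=2\beta(J)$ and $t(H)=t(J)+3$, whence $f(H)=\beta(J)+f(J)-3$. By (b), $J=W_6$. Then $H=W_6^+\in\E$, a contradiction.

\claim{2} $H$ has an edge $e=uv$ such that $H/e$ is $3$-connected and $u,v$ have at most $h-3$ common neighbours.

Take the edge given by Theorem~\ref{th-classic}~(i). If its ends have $h-2$ common neighbours, then $H=K_2\vee D$, where $K_1\vee D$ is $3$-connected. So $D$ is $2$-connected and $H$ is $4$-connected, and contracting any edge of $H$ gives a $3$-connected graph. Since $(h-2)!>\binom h3$, the graph $H$ is not complete. Any edge at a non-dominating vertex is then as required.

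\medskip
Fix such an edge $e=uv$. Let $H'=H/e$, and let $z$ be the new vertex of $H'$. Partition the neighbours of $z$ into the set $C$ of common neighbours of $u$ and $v$, the set $A$ of those adjacent only to $u$, and the set $B$ of those adjacent only to $v$. Let $c=|C|$. Let $\mu$ be the number of edges inside $C$, and $\nu$ the number of edges between $A$ and $B$. Counting the triangles at $u$, $v$ and $z$ gives
\[
t(H)=t(H-e)+c=t(H')+c+\mu-\nu .
\]
Hence, by Lemma~\ref{le-beta}~(ii),
\begin{align}
f(H)&=f(H-e)+\beta(H')-c,\label{eq-del}\\
f(H)&=f(H')+\beta(H-e)-c-\mu+\nu.\label{eq-con}
\end{align}

\claim{3} $H-e$ is not $3$-connected.

Suppose that it is. By Corollary~\ref{cor-low}, $\beta(H')\ge h-3\ge4$. If $c\le2$, then (a) and (\ref{eq-del}) give $f(H)\ge-1+4-2=1$. So $c\ge3$. In $W_6^+$ and in any wheel of order at least $7$, two non-adjacent vertices have at most two common neighbours. Thus $f(H-e)\ge1$ by (a). As $c\le h-3$, (\ref{eq-del}) again gives $f(H)\ge1$, a contradiction.

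\claim{4} $c\le1$.

Let $S$ be a $2$-vertex-cut of $H-e$. As $H-S$ is connected, $H-e-S$ has exactly two components, one containing $u$ and the other containing $v$. Hence $C\subseteq S$.

Suppose that $C=S=\{w_1,w_2\}$. Let $J_1$ and $J_2$ be the subgraphs of $H$ induced by $S$ together with the component of $u$ and of $v$ respectively, each with the edge $w_1w_2$ added. Then $H'+w_1w_2$ is obtained by gluing $J_1$ to $J_2$ along the triangles $uw_1w_2$ and $vw_1w_2$. By Lemmas~\ref{le-sep}~(i) and~\ref{le-beta},
\[
\beta(H-e)=\beta(J_1)\beta(J_2)=\beta(H'+w_1w_2)\ge\beta(H').
\]
So (\ref{eq-con}) gives $0\ge f(H')+\beta(H')-2-\mu$, where $\mu\le1$. By (b), $H'=W_6$ and $w_1w_2\in E(H)$. Since $W_6$ has no separating triangle, $J_1$ or $J_2$ is a triangle. Then $u$ or $v$ is a tip of $H$, contrary to Claim~1.

\medskip
Now $\mu=0$, and (\ref{eq-con}) becomes
\begin{equation}\label{eq-con2}
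f(H)=f(H')+\beta(H-e)-c+\nu .
\end{equation}
As $\beta(H-e)\ge1$, we get $f(H')\le0$. So $H'$ is a wheel of order at least $6$ or one of $W_5^+$, $W_6^+$, $K_5^+$, $T_1$, $T_2$.

Let $L$ be the subgraph of $H'$ induced by $A\cup B\cup C$. Both $A$ and $B$ are non-empty, since $u$ and $v$ have degree at least $3$. If $z$ is dominating in $H'$, then $L=H'-z$ is $2$-connected. Otherwise $L$ contains every dominating vertex of $H'$. Each candidate for $H'$ has a dominating vertex, and $T_1$ and $T_2$ have at least two. Therefore
\begin{equation}\label{eq-link}
\mbox{$L$ is connected, and $L$ is $2$-connected if $H'\in\{T_1,T_2\}$.}
\end{equation}

\claim{5} $c=1$.

If $c=0$, then (\ref{eq-link}) gives $\nu\ge1$, and $\nu\ge2$ when $H'\in\{T_1,T_2\}$. In all cases $f(H')+\nu\ge0$, so $f(H)\ge1$ by (\ref{eq-con2}), a contradiction.

\medskip
From now on, write $C=\{w\}$.

\claim{6} $H'$ is not a wheel.

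Suppose that it is. Then $\beta(H-e)+\nu\le2$ by (\ref{eq-con2}).

Assume first that $z$ is the hub. Then $L$ is a cycle of length at least $5$, and $L-w$ is a path, so $\nu\ge1$. Also $u$ or $v$ has at least three neighbours on $L$. So $H-e$ contains a subdivision of $K_4$ and $\beta(H-e)\ge2$, a contradiction.

Hence $z$ is on the rim, and $|A|=|B|=1$. If $w$ is the hub, then $H$ is a wheel, which it is not. So by symmetry we may assume that $A$ consists of the hub. Then $H-u$ is a subdivision of $W_{h-2}$, and $\beta(H-e)\ge h-4\ge3$, again a contradiction.

\claim{7} $\beta(H-e)\ge2$.

It suffices to find a subdivision of $K_4$ in $H-e$. If $u$ or $v$ has degree at least $4$ in $H$, apply Theorem~\ref{th-classic}~(ii). Otherwise $z$ has degree $3$ in $H'$. Deleting a vertex of degree $3$ from any of $W_5^+$, $W_6^+$, $K_5^+$, $T_1$, $T_2$ leaves a graph containing $K_4$, $W_5$ or $W_6$. As $H'-z$ is a subgraph of $H-e$, the claim follows.

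\claim{8} $\nu\ge1$, and $\nu\ge2$ if $H'\in\{T_1,T_2\}$.

The graph $H'$ has a tip. Let $y$ be any tip of $H'$. By Claim~1, $y$ is not a tip of $H$, so $y=z$ or $y\in V(L)$. There are three possibilities.
\begin{itemize}
\item If $y=z$, then $L$ is a triangle and $\nu=1$.
\item If $y=w$, then the neighbours of $w$ in $L$ are adjacent to each other. So $L-w$ is connected by (\ref{eq-link}), and $\nu\ge1$.
\item If $y\in A\cup B$, say $y\in A$, then its neighbours in $H$ are $u$ and two adjacent vertices $p,q$ of $L$. As $y$ is not a tip of $H$, one of $p,q$ lies in $B$. So $y$ is an end of an edge between $A$ and $B$.
\end{itemize}
Thus $\nu\ge1$.

Now let $H'\in\{T_1,T_2\}$. Then $H'$ has two non-adjacent tips $y_1,y_2$. Each is equal or adjacent to $z$, so both lie in $L$. Hence $L$ is $2$-connected and not complete, and it has at least four vertices. If $w\in\{y_1,y_2\}$, then $L-w$ is still $2$-connected, because the neighbours of $w$ in $L$ are adjacent. This gives $\nu\ge2$. Otherwise each $y_i$ is an end of an edge between $A$ and $B$, and these two edges are distinct because $y_1y_2$ is not an edge. This proves Claim~8.

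\medskip
By Claim~8, $f(H')+\nu\ge0$. Claims~5 and~7 and (\ref{eq-con2}) now give $f(H)\ge1$. This contradiction completes the proof.
\end{proof}

Inspecting the wheels and (\ref{eq-E}), we obtain a bound with no exceptions.

\begin{cor}\label{cor-two}
Every $3$-connected graph $H$ satisfies $t(H)\le2\beta(H)$, with equality only for $K_4$.
\end{cor}

\section{Graphs with the chromatic polynomial of a broken wheel}\label{sec4}

We first record the three exceptions, which are not new.

\begin{lem}\label{le-mates}
None of $W_6$, $W_8$ and $W(7,5)$ is $\chi$-unique. Moreover, each of $W_6$ and $W_8$ has the same chromatic polynomial as a planar graph with a vertex of degree $2$.
\end{lem}

\begin{proof}
Gluing $K_4$ to a graph along a triangle multiplies the chromatic polynomial by $x-1$. Gluing $C_4$ along an edge multiplies it by $x^2+x+1$.

By (\ref{eq-broken}), $P(W(5,3),\lambda)=\lambda x(x+1)(x^2+1)$. So gluing $K_4$ to $W(5,3)$ along a triangle gives a graph with polynomial $\lambda x(x^4-1)=P(W_6,\lambda)$. Gluing $C_4$ to $W_5^+$ along an edge gives a graph with polynomial $\lambda x(x^3+1)(x^3-1)=P(W_8,\lambda)$. Both graphs are planar and have a vertex of degree $2$.

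Finally, join two opposite rim vertices of $W_5$ by a new path of length $3$. By (\ref{eq-path}) and (\ref{eq-broken}), this graph and $W(7,5)$ both have polynomial $\lambda x(x^5+x^4+x^3+1)$. It has two vertices of degree $2$, while $W(7,5)$ has only one.
\end{proof}

The next lemma deals with $2$-vertex-cuts. It shows that a simple root at $2$ forces all triangles into a single $3$-connected piece.

\begin{lem}\label{le-core}
Let $G$ be a $2$-connected graph with $t(G)\ge2$, and suppose that $2$ is a simple root of $P(G,\lambda)$. Then there is a $3$-connected graph $H$ with $V(H)\subseteq V(G)$ such that
\begin{enumerate}
\item $G[V(H)]$ is a subgraph of $H$ and contains every triangle of $G$;
\item $G$ contains a subdivision of $H$;
\item $\beta(H)$ divides $\beta(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X$ be the set of vertices lying in triangles of $G$, so that $|X|\ge4$. Start with $H_0=G$. Whenever $H_j$ has a $2$-separation $(V_1,V_2)$ with $X\subseteq V_1$, put $H_{j+1}=H_j[V_1]+uv$, where $\{u,v\}=V_1\cap V_2$. Let $H$ be the graph at which this process stops.

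Each $H_j$ is $2$-connected and satisfies (i). It satisfies (ii) because $H_j[V_2]$ contains a path from $u$ to $v$, and it satisfies (iii) by Lemma~\ref{le-sep}~(i). It remains to show that $H$ is $3$-connected.

Let $(U_1,U_2)$ be a $2$-separation of $H_{j+1}$. The adjacent vertices $u,v$ lie in a common part, say $U_1$. Then $(U_1\cup V_2,U_2)$ is a $2$-separation of $H_j$. Repeating this step, every $2$-separation $(U_1,U_2)$ of $H$ extends to a $2$-separation $(U_1',U_2')$ of $G$ with $U_i=U_i'\cap V(H)$.

By Lemma~\ref{le-sep}~(ii), one of $G[U_1']$ and $G[U_2']$ is bipartite, say the second. Then every triangle of $G$ lies in $U_1'$, so $X\subseteq U_1$ and the process could have continued. Hence $H$ has no $2$-separation, and it is $3$-connected.
\end{proof}

\begin{theo}\label{th-chrom}
Let $3\le k\le n-1$ and $(n,k)\notin\{(6,5),(7,5),(8,7)\}$. If $P(G,\lambda)=P(W(n,k),\lambda)$, then $G\cong W(n,k)$.
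\end{theo}

\begin{proof}
The graph $K_4$ is determined by its order and size, so assume that $n\ge5$. By Lemma~\ref{le-inv}, we may apply Lemma~\ref{le-core} to $G$. Let $H$ be the resulting graph and let $G_0=G[V(H)]$. Then $\beta(H)$ divides $k-1$, and
\begin{equation}\label{eq-chain}
\beta(H)\le k-1\le t(G)=t(G_0)\le t(H).
\end{equation}
By Theorem~\ref{th-ineq}, $H$ is a wheel or belongs to $\E$. If $H\ne K_4$, then $k-1<2\beta(H)$ by Corollary~\ref{cor-two}, and so
\begin{equation}\label{eq-k}
\beta(H)=k-1 .
\end{equation}

\medskip\noindent{\bf Case 1}: $H=K_4$.

If $k=n-1$, then $4\le k=t(G)\le4$, but $\beta(H)=2$ does not divide $3$. So $k\le n-2$ and $G$ is $3$-colourable. Hence $G_0\ne K_4$, and $k-1=t(G_0)\le2$. Thus $k=3$ and $r(G)=r(H)$. By Lemma~\ref{le-beta}~(iii), $G$ is a subdivision of $K_4$. It has two triangles, so only one edge is subdivided, and $G\cong W(n,3)$.

\medskip\noindent{\bf Case 2}: $H$ is a wheel of order at least $5$.

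By (\ref{eq-k}), $H=W_{k+1}$. So $r(H)=k=r(G)$, and $G$ is a subdivision of $H$. Each spoke of $H$ lies in two triangles, and the $k$ rim edges lie in $k$ different triangles. Since $t(G)\ge k-1$, no spoke and at most one rim edge is subdivided. As $G$ has order $n$, we get $G\cong W(n,k)$.

\medskip\noindent{\bf Case 3}: $H\in\E$ and $k=n-1$.

Here $t(G_0)=k=\beta(H)+1$, so $k\in\{5,7,9,13\}$ by (\ref{eq-E}). The values $5$ and $7$ are excluded by hypothesis.

Suppose that $k=9$. As $t(W_6^+)=8$, we have $H\in\{T_1,T_2\}$. Every edge of these graphs lies in at least two triangles. So $t(G_0)=10$ or $t(G_0)\le8$, a contradiction.

Suppose that $k=13$. Then $H=K_5^+$ and $G_0$ contains all its triangles. So $G$ contains $K_5$, although $G$ is $4$-colourable.

\medskip\noindent{\bf Case 4}: $H\in\E$ and $k\le n-2$.

Here $t(G_0)=k-1=\beta(H)$, and $G_0$ contains no $K_4$. So $G_0$ misses an edge of every $K_4$ in $H$, and $t(G_0)\le t(H)-2$. By (\ref{eq-E}), this rules out $W_5^+$, $K_5^+$ and $W_6^+$.

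Suppose that $H\in\{T_1,T_2\}$, so that $t(G_0)=t(H)-2$. Any two edges of $H$ together meet at least three triangles, so $G_0$ misses just one edge. This edge belongs to every $K_4$ of $H$. It therefore joins two dominating vertices and lies in four triangles, a contradiction.

Thus $H\in\{K_4^+,K_5\}$. As $G_0$ has five vertices and no $K_4$, its complement contains $2P_2$ or $C_3$. So $G_0$ is a subgraph of $W_5$ or of $K_2\vee\overline{K_3}$, which have four and three triangles respectively. Since $t(G_0)=\beta(H)\ge4$, we get $G_0=W_5$, $H=K_4^+$ and $k=5$.

Now $r(H)=5=r(G)$, so $G$ is a subdivision of $H$. That is, $G$ is $W_5$ with a path of length $n-4$ joining two opposite rim vertices. By (\ref{eq-path}) and (\ref{eq-broken}),
\[
P(G,3)=6\,b_{n-4}(3),\qquad P(W(n,5),3)=6\,b_{n-5}(3),
\]
where $b_\ell(3)=(2^\ell+2(-1)^\ell)/3$. The equation $b_{\ell+1}(3)=b_\ell(3)$ reads $2^\ell=4(-1)^\ell$, so $\ell=2$. Hence $(n,k)=(7,5)$, which is excluded.
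\end{proof}

\section{Graphs with the flow polynomial of a wheel}\label{sec5}

An \emph{edge-cut} of a multigraph is the set of all edges between a vertex set and its complement. It is \emph{proper} if both sets have at least two vertices. Let $\gamma(G)$ be the number of $3$-edge-cuts of $G$. A multigraph with at least two edges is \emph{non-separable} if it is connected and has no loop and no cut-vertex. In this section $G+uv$ always has one more edge than $G$, and $\beta$ of a multigraph means $\beta$ of its underlying simple graph.

We use the following standard facts. The polynomial $F(G,\lambda)$ is multiplicative over blocks. It is zero if $G$ has a bridge, it vanishes at $1$ if $G$ has an edge, and it vanishes at $2$ if $G$ has an edge-cut of odd size. If $G$ is non-separable, then $|F'(G,1)|=\beta(G)$, by the invariance of $\beta$ under matroid duality~\cite{Crapo}. If $G$ is a connected plane multigraph with dual $G^*$, then $P(G^*,\lambda)=\lambda F(G,\lambda)$.

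\begin{lem}[see \cite{KR,Jackson,Dong}]\label{le-flow}
Let $G$ be a $3$-edge-connected multigraph with $m$ edges, and let $r=r(G)$.
\begin{enumerate}
\item $F(G,\lambda)=\lambda^r-m\lambda^{r-1}+\bigl(\binom m2-\gamma(G)\bigr)\lambda^{r-2}-\cdots$. In particular, $\gamma(G)=\sum_z\binom z2$, where $z$ runs over the roots of $F(G,\lambda)$.
\item If $G_1$ and $G_2$ are obtained from $G$ by contracting one or the other side of a $3$-edge-cut, then $F(G,\lambda)=F(G_1,\lambda)F(G_2,\lambda)/((\lambda-1)(\lambda-2))$.
\end{enumerate}
\end{lem}

\begin{lem}\label{le-gamma}
Let $H$ be a $3$-connected graph. Then $\gamma(H)\le2\beta(H)$. If $H$ is non-planar, then $\gamma(H)\le\beta(H)$, except that $\gamma(K_{3,3})=6$ and $\beta(K_{3,3})=5$.
\end{lem}

\begin{proof}
For planar $H$, apply Corollary~\ref{cor-two} to the dual. For non-planar $H$ we use induction on the order $h$. Note that every non-planar non-separable multigraph has $\beta\ge5$, by Kuratowski's theorem and Lemma~\ref{le-beta}~(iii).

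Suppose that $H$ has a proper $3$-edge-cut. By $3$-connectedness this cut is a matching, and contracting either side gives a smaller simple $3$-connected graph. Call these graphs $H_1$ and $H_2$, and let $\beta_i=\beta(H_i)$. One of them, say $H_1$, is non-planar, since otherwise their embeddings would combine into one of $H$. So $\beta_1\ge5$ and $\beta_2\ge2$. By Lemma~\ref{le-flow} and induction,
\[
\gamma(H)=\gamma(H_1)+\gamma(H_2)-1\le\beta_1+2\beta_2\le\beta_1\beta_2=\beta(H).
\]

Otherwise $\gamma(H)$ is the number of vertices of degree $3$, so $\gamma(H)\le h$. We may assume that $H\notin\{K_5,K_{3,3}\}$. Then $H$ has a $K_{3,3}$-minor, as does every non-planar $3$-connected graph other than $K_5$. By Seymour's splitter theorem~\cite{Seymour}, $H$ can be reduced to $K_{3,3}$ by deleting or contracting one edge at a time, without creating parallel edges, through $3$-connected graphs. Each step lowers $\beta$ by at least $1$, by Lemma~\ref{le-beta}. So $\beta(H)\ge|E(H)|-4$. If $h=6$, then $|E(H)|\ge10$. If $h\ge7$, then $|E(H)|\ge\lceil3h/2\rceil\ge h+4$. In both cases $\beta(H)\ge h\ge\gamma(H)$.
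\end{proof}

A \emph{split} of a non-separable multigraph $G$ is a pair of edge-disjoint subgraphs $G_1,G_2$ with union $G$, each having at least one edge, which share exactly two vertices $u,v$. Both $G_i$ are then connected, and
\begin{equation}\label{eq-split}
F(G,\lambda)=\frac{F(G_1+uv,\lambda)F(G_2+uv,\lambda)}{\lambda-1}+F(G_1,\lambda)F(G_2,\lambda).
\end{equation}
To see this, take $\lambda$ prime and sort the nowhere-zero $\mathbb Z_\lambda$-flows by the net amount carried from $u$ to $v$ through $G_1$. Differentiating (\ref{eq-split}) at $1$ gives $\beta(G)=\beta(G_1+uv)\beta(G_2+uv)$.

\begin{lem}\label{le-side}
Let $G_1,G_2$ be a split at $u,v$ of a non-separable $3$-edge-connected multigraph $G$.
\begin{enumerate}
\item A $3$-edge-cut of $G$ meets both $G_1$ and $G_2$ if and only if it separates $u$ from $v$.
\item If $2$ is a simple root of $F(G,\lambda)$, then one of $G_1$ and $G_2$ contains at most one edge of each $3$-edge-cut of $G$.
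\end{enumerate}
\end{lem}

\begin{proof}
(i) A cut separating $u$ from $v$ meets both $G_i$, as they are connected. If a $3$-edge-cut $S$ does not separate $u$ from $v$, then each non-empty set $S\cap E(G_i)$ is an edge-cut of $G$, and so equals $S$.

(ii) Suppose that a $3$-edge-cut $S$ has at least two edges in $G_1$. If $S\subseteq E(G_1)$, then $S$ is an edge-cut of both $G_1$ and $G_1+uv$. Otherwise $S$ separates $u$ from $v$. Then its two edges in $G_1$ and the new edge $uv$ form an edge-cut of $G_1+uv$, and its third edge is a bridge of $G_2$. In either case $F(G_1+uv,2)=0$, and either $F(G_1,2)=0$ or $F(G_2,\lambda)$ is the zero polynomial.

If some $3$-edge-cut also has at least two edges in $G_2$, then the same holds with the indices exchanged. Both terms in (\ref{eq-split}) are then divisible by $(\lambda-2)^2$, a contradiction.
\end{proof}

\begin{theo}\label{th-flow}
Let $G$ be a $3$-edge-connected multigraph with $F(G,\lambda)=F(W_n,\lambda)$. Then $G$ is planar. Moreover, $G\cong W_n$ if $n\notin\{6,8\}$, while for $n\in\{6,8\}$ there is such a multigraph which is not isomorphic to $W_n$.
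\end{theo}

\begin{proof}
Wheels are self-dual, so $F(G,\lambda)=x^k+(-1)^kx$, where $k=n-1$. Both $1$ and $2$ are simple roots. Hence $G$ is non-separable, and $\beta(G)=k-1$. By Lemma~\ref{le-flow}~(i), $G$ has $n$ vertices and $\gamma(G)=\gamma(W_n)$. Suppose that $G$ is non-planar. Then $n\ge5$, and $\gamma(G)=k\ge4$.

Call a non-separable multigraph $H$ a \emph{frame} if $G$ is obtained from $H$ by replacing each edge $g$ with a multigraph $N_g$, attached at the two ends of $g$, in such a way that every $3$-edge-cut of $G$ has at most one edge in each $N_g$. The multigraph $G$ is itself a frame. Let $H$ be a frame with as few edges as possible.

By Lemma~\ref{le-side}~(i), a $3$-edge-cut $S$ of $G$ meets $N_g$ exactly when it separates the ends of $g$. So the three edges $g$ for which this happens form an edge-cut of $H$. For each of them, the edge of $S$ in $N_g$ is a bridge of $N_g$ separating the ends of $g$. There is at most one such bridge in $N_g$, since two would form a $2$-edge-cut of $G$. Thus distinct $3$-edge-cuts of $G$ give distinct $3$-edge-cuts of $H$, and
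\begin{equation}\label{eq-gam}
k=\gamma(G)\le\gamma(H).
\end{equation}
In particular, $H$ has at least four edges.

If $H$ is not simple and $3$-connected, it has a split with at least two edges on each side. This induces a split of $G$. Replacing the side given by Lemma~\ref{le-side}~(ii) with a single edge yields a smaller frame, which is impossible. So $H$ is a $3$-connected graph.

By (\ref{eq-split}), $k-1=\beta(G)=\beta(H)\prod_g\beta(N_g+g)$. As $G$ is non-planar, so is $H$ or some $N_g+g$. In the latter case $k-1\ge5\beta(H)>\gamma(H)$ by Lemma~\ref{le-gamma}, contrary to (\ref{eq-gam}). So $H$ is non-planar, and $\gamma(H)\ge k>\beta(H)$. By Lemma~\ref{le-gamma}, $H=K_{3,3}$ and $k=6$.

Equality now holds in (\ref{eq-gam}). Every edge of $K_{3,3}$ lies in a $3$-edge-cut, so every $N_g$ has a bridge. Applying (\ref{eq-split}) to each $g$ in turn gives
\[
F(G,\lambda)=F(K_{3,3},\lambda)\prod_g\frac{F(N_g+g,\lambda)}{\lambda-1},
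\]
where every factor is a polynomial. But $F(K_{3,3},\lambda)=(\lambda-1)(\lambda-2)(\lambda^2-6\lambda+10)$ has the root $3+i$, whereas every root $z$ of $F(G,\lambda)$ satisfies $|z-2|\le1$. This contradiction shows that $G$ is planar.

A plane dual $G^*$ is simple, because $G$ is $3$-edge-connected, and $P(G^*,\lambda)=P(W_n,\lambda)$. If $n\notin\{6,8\}$, then $G^*\cong W_n$ by Theorem~\ref{th-chrom}. As $W_n$ is self-dual and has a unique embedding in the sphere, $G\cong W_n$. For $n\in\{6,8\}$, the duals of the planar graphs in Lemma~\ref{le-mates} are $3$-edge-connected, have flow polynomial $F(W_n,\lambda)$, and contain parallel edges.
\end{proof}

\noindent{\bf Remark}: The proof of Theorem~\ref{th-chrom} uses the fact that a wheel has more triangles than its beta invariant. This fails for the generalized wheels $K_q\vee C_m$ with $q\ge2$ and $m$ large, since their beta invariant grows exponentially in $m$ while their number of triangles grows linearly. The graphs with the chromatic polynomial of $K_q\vee C_5$ were determined by Gu\c t\u a~\cite{Guta}. Our method does not answer the following question.

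\begin{prob}
Is $K_q\vee C_m$ $\chi$-unique for all $q\ge2$ and all odd $m\ge9$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{BMMT} J.K. Benashski, R.R. Martin, J.T. Moore and L. Traldi, On the $\beta$-invariant for graphs, \emph{Congr. Numer.} 109 (1995), 211--221.

\bibitem{BM} J.A. Bondy and U.S.R. Murty, \emph{Graph Theory}, Springer, 2008.

\bibitem{CW} C.Y. Chao and E.G. Whitehead Jr., Chromatically unique graphs, \emph{Discrete Math.} 27 (1979), 171--177.

\bibitem{Chia} G.L. Chia, The chromaticity of wheels with a missing spoke, \emph{Discrete Math.} 82 (1990), 209--212.

\bibitem{Crapo} H.H. Crapo, A higher invariant for matroids, \emph{J. Combin. Theory} 2 (1967), 406--417.

\bibitem{Dong} F.M. Dong, On graphs whose flow polynomials have real roots only, \emph{Electron. J. Combin.} 25(3) (2018).

\bibitem{DKT} F.M. Dong, K.M. Koh and K.L. Teo, \emph{Chromatic Polynomials and Chromaticity of Graphs}, World Scientific, 2005.

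\bibitem{DL} F.M. Dong and Y.P. Liu, All wheels with two missing consecutive spokes are chromatically unique, \emph{Discrete Math.} 184 (1998), 71--85.

\bibitem{Guta} P. Gu\c t\u a, The chromaticity of a generalized wheel graph, \emph{Australas. J. Combin.} 15 (1997).

\bibitem{Jackson} B. Jackson, Zero-free intervals for flow polynomials of near-cubic graphs, \emph{Combin. Probab. Comput.} 16 (2007), 85--108.

\bibitem{KT} K.M. Koh and K.L. Teo, The search for chromatically unique graphs, \emph{Graphs Combin.} 6 (1990), 259--285.

\bibitem{KR} J.P.S. Kung and G.F. Royle, Graphs whose flow polynomials have only integral roots, \emph{European J. Combin.} 32 (2011), 831--840.

\bibitem{LW} S. Lee and H. Wu, Beta invariant and chromatic uniqueness of wheels, available at \texttt{egrove.olemiss.edu/math\_facpubs/11}.

\bibitem{LiW} N.Z. Li and E.G. Whitehead Jr., The chromatic uniqueness of $W_{10}$, \emph{Discrete Math.} 104 (1992), 197--199.

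\bibitem{Oxley} J.G. Oxley, On Crapo's beta invariant for matroids, \emph{Stud. Appl. Math.} 66 (1982), 267--277.

\bibitem{Seymour} P.D. Seymour, Decomposition of regular matroids, \emph{J. Combin. Theory Ser. B} 28 (1980), 305--359.

\bibitem{XL} S.J. Xu and N.Z. Li, The chromaticity of wheels, \emph{Discrete Math.} 51 (1984), 207--212.

\bibitem{ZD} M. Zhang and F.M. Dong, Real-rooted flow polynomials have only integral roots, arXiv:2608.19780, 2026.

\end{thebibliography}

\end{document}
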